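\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Tw}{T_{\mathrm w}}
\newcommand{\Ttwo}{T_{\mathrm w}^{(2)}}
\newcommand{\eps}{\varepsilon}

\title{Deleting an edge can increase\\ the number of good drawings of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{good} if any two edges have at most one point in common, and two drawings are \emph{weakly isomorphic} if the same pairs of edges cross in both. In 2013, Kyn\v cl asked whether the number of weak isomorphism classes of good drawings is monotone under taking subgraphs. We show that it is not: deleting one edge from a planar graph can increase this number by an exponential factor. Kyn\v cl also asked for the number of classes when two edges may have two points in common. For $K_n$, we raise the lower bound in this second problem from $2^{\Omega(n^2\log n)}$, due to Pach and T\'oth, to $2^{\Omega(n^{8/3})}$.
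\end{abstract}

\section{Introduction}\label{sec:intro}

Our principal aim is the following theorem, which answers a question of Kyn\v cl \cite[Section 8]{kyncl}. Here $\Tw(G)$ is the number of weak isomorphism classes of good drawings of $G$; the definitions follow the statement.

\begin{theorem}\label{th:main}
Let $G_N$ be obtained from $K_4$ by attaching $N$ pendant edges at one vertex $v$, and let $H_N$ be obtained from $G_N$ by deleting one of the three edges of the $K_4$ at $v$. Then
\[
\Tw(G_N)=4\cdot 7^N\qquad\text{and}\qquad \Tw(H_N)=8^N+2\cdot 7^N .
\]
In particular, $\Tw(H_N)>\Tw(G_N)$ for every $N\ge 6$, and the ratio grows exponentially with $N$.
\end{theorem}

For instance, $G_6$ has ten vertices, twelve edges, and $470{,}596$ classes, while its subgraph $H_6$ has $497{,}442$.

Our graphs are simple and have labelled vertices. In a \emph{drawing} in the sphere, the vertices are distinct points and each edge is a simple arc that joins its ends and contains no other vertex. Two edges have finitely many points in common, each being a common end or a crossing, and no three edges cross at one point. A drawing is \emph{good} (or \emph{simple}) if any two edges have at most one point in common. Two drawings of the same graph are \emph{weakly isomorphic} if they have the same crossing pairs of edges.

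Pach and T\'oth \cite{pt} proved that $\Tw(K_n)$ lies between $2^{\Omega(n^2)}$ and $2^{O(n^2\log n)}$. Kyn\v cl \cite{kyncl} lowered the upper bound to $2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function, and he gave bounds for general graphs. He left open whether $H\subseteq G$ implies $\Tw(H)\le\Tw(G)$. A positive answer would have transferred every upper bound for $K_n$ to all graphs with $n$ vertices.

The inequality is clear when every good drawing of $H$ extends to a good drawing of $G$. It is known that some good drawings do not extend \cite{kyncl,kprt}. This does not decide the question, since a drawing that does extend may do so in many ways. We find an obstruction to extension that occurs in almost all classes of drawings of $H_N$, while the missing edge is able to cross only one other edge. The closest result we know is the recent proof that adding an edge can decrease the maximum crossing number \cite{maxcr}. There, too, a small obstruction is amplified by taking many copies of vertices, although both the obstruction and the parameter are different. The special case of Kyn\v cl's question in which $G$ is complete is not decided by our example.

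Problem 5 of \cite{kyncl} concerns drawings in which any two edges have at most \emph{two} points in common. Thus, independent edges cross at most twice and adjacent edges at most once. The problem asks for the number $\Ttwo(G)$ of weak isomorphism classes of such drawings of $G$. Pach and T\'oth \cite{pt} showed that
\[
2^{\Omega(n^2\log n)}\le \Ttwo(K_n)\le 2^{o(n^4)},
\]
and the work of Fox, Pach, and Suk \cite{fps} improves the upper bound to $2^{O(n^{4-\delta})}$, for some $\delta>0$. We do not solve this problem, but we improve the exponent in the lower bound by a power of $n$.

\begin{theorem}\label{th:two}
There is a constant $c>0$ with the following property. Let $G$ have $m$ edges and maximum degree $d$, and suppose $\mu=\min\{\sqrt m,\,m/d\}$ is at least $64$. Then
\[
\Ttwo(G)\ge 2^{c\mu^{8/3}} .
\]
In particular, $\Ttwo(G)\ge 2^{\Omega(m^{4/3})}$ for regular graphs $G$, and $\Ttwo(K_n)\ge 2^{\Omega(n^{8/3})}$.
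\end{theorem}

Together with the upper bounds for good drawings, this shows that allowing a second common point raises the logarithm of the number of classes for $K_n$ from $n^{2+o(1)}$ to $\Omega(n^{8/3})$.

The proof creates many contacts between edges, each of which can independently be turned into a crossing or removed. We take this idea from Fox, Pach, and Suk \cite{fps}, who applied it to point-line incidences to obtain $2^{\Omega(m^{4/3})}$ classes of good drawings of a matching with $m$ edges. In a dense graph, the curves must also share a small number of ends. We arrange this with the convex lattice polygons of Jarn\'\i k \cite{jarnik}.

\section{Proof that $\Tw$ is not monotone}\label{sec:main}

This section contains a self-contained proof of Theorem \ref{th:main}. We first exclude certain sets of crossing pairs, and then draw all the others.

Let the $K_4$ have vertices $v,x,y,z$, let the pendant edges be $vw_1,\dots,vw_N$, and let $H_N=G_N-vz$. The edges $xy$, $yz$, and $zx$ are the \emph{sides}; they form a 3-cycle $T$. Those of $vx$, $vy$, and $vz$ that are present are the \emph{spokes}. The spoke $vt$ and the side not incident with $t$ are \emph{opposite}.

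In a good drawing, no two sides cross and no two edges incident with $v$ cross. Therefore, a spoke can cross only its opposite side, and a pendant edge can cross only sides. The \emph{type} of a pendant edge is the set of sides that it crosses. The type is \emph{full} if it consists of all three sides. We use the following facts, the second being a standard consequence of the Jordan Curve Theorem.

\begin{enumerate}[label=(F\arabic*)]
\item\label{it:class} Two good drawings of $G_N$, or two of $H_N$, are weakly isomorphic if and only if they have the same crossed spokes and, for each $i$, the edge $vw_i$ has the same type in both.
\item\label{it:alt} If two arcs in a closed disc have four distinct ends that alternate on the boundary of the disc, then the arcs intersect.
\end{enumerate}

The third part of our first lemma is the obstruction to adding a spoke that drives the example.

\begin{lemma}\label{lm:obstruction}
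In every good drawing of $G_N$ or $H_N$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:one} at most one spoke is crossed;
\item\label{it:pair} if the spoke $vt$ is crossed, then no pendant edge has as its type the set of the two sides incident with $t$; and
\item\label{it:full} if a pendant edge has full type, then the spoke opposite the first side that it crosses, as we traverse it from $v$, is either crossed or absent.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle $T$ is drawn as a simple closed curve. It bounds two closed discs $\Delta$ and $\Delta'$, labelled so that $v\in\Delta$. An edge passes from one disc to the other each time it crosses a side. The arguments below use only the spokes that they name, so we may permute the labels $x,y,z$.

For \ref{it:one}, suppose $vx$ crosses $yz$ at $p$ and $vy$ crosses $zx$ at $q$. The part of $vx$ from $p$ to $x$ and the part of $vy$ from $q$ to $y$ are both in $\Delta'$. Their ends occur on $T$ in the cyclic order $x,y,p,q$. By \ref{it:alt}, $vx$ and $vy$ have a common point other than $v$, contrary to goodness.

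For \ref{it:pair}, suppose $vz$ crosses $xy$ at $p$, and let $e$ be a pendant edge of type $\{yz,zx\}$. Let $e$ cross $yz$ at $q$ and $zx$ at $q'$. Since $e$ starts in $\Delta$ and crosses $T$ exactly twice, its part between $q$ and $q'$ is in $\Delta'$. So is the part of $vz$ from $p$ to $z$. The ends of these two arcs occur on $T$ in the cyclic order $p,q,z,q'$, and \ref{it:alt} again contradicts goodness.

For \ref{it:full}, let the pendant edge $e$, traversed from $v$, cross $xy$, $yz$, and $zx$ in this order, at the points $p$, $q$, and $q'$, respectively. Its part from $v$ to $p$ and its part from $q$ to $q'$ are both in $\Delta$. Suppose $vz$ is present and not crossed. Then $vz$ is also in $\Delta$. Its union with the part of $e$ from $v$ to $p$ is an arc $\gamma$ in $\Delta$ from $z$ to $p$. The cyclic order on $T$ is $p,q,z,q'$, so \ref{it:alt} shows that $\gamma$ meets the part of $e$ from $q$ to $q'$. This is impossible, because $e$ is a simple arc that meets $vz$ only at $v$.
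\end{proof}

We next show that there are no other restrictions.

\bigskip\noindent{\bf Notation.} Regard the sphere as the plane with a point at infinity. Draw $T$ as the unit circle and put $v$ at its centre. Label twelve equally spaced points of $T$, in cyclic order, as $0,1,\dots,11$, with $x=0$, $y=4$, and $z=8$. Thus,
\[
1,2,3\in xy,\qquad 5,6,7\in yz,\qquad 9,10,11\in zx .
\]
The \emph{outer arc} joining two points of $T$ is the image, under inversion in $T$, of the chord joining them. Two outer arcs are disjoint if their four ends are distinct and do not alternate on $T$.

The \emph{route} $(i)$ is the radius from $v$ to $i$. The route $(i,j)$ follows this radius and then the outer arc from $i$ to $j$. The route $(i,j,k)$ continues further, along the chord from $j$ to $k$. In each case, we prolong the route very slightly across $T$ at its last point, so that it crosses $T$ at each of the listed points.

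\begin{lemma}\label{lm:drawings}
Let $S_1,\dots,S_N$ be sets of sides. In each of the following cases, there is a good drawing as described in which, for every $i$, the edge $vw_i$ has type $S_i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:dH} a drawing of $H_N$ with no crossed spoke, with no restriction on the $S_i$;
\item\label{it:dcross} a drawing of $G_N$ whose only crossed spoke is $vz$, provided no $S_i$ is $\{yz,zx\}$; and
\item\label{it:dplane} a drawing of $G_N$ with no crossed spoke, provided no $S_i$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw each uncrossed spoke as a radius. In case \ref{it:dcross}, draw $vz$ as the radius to $2$ followed by the outer arc from $2$ to $8$. Then add the routes in the following table.
\[
\begin{array}{c|l|l}
\text{case}&\text{routes}&\text{ends of all outer arcs used}\\ \hline
\text{(a)}&(3,6,9),\ (11,1),\ (5),\ (10,7)&\{3,6\},\ \{11,1\},\ \{7,10\}\\
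\text{(b)}&(3,6,9),\ (11,1),\ (5)&\{3,6\},\ \{11,1\},\ \{2,8\}\\
\text{(c)}&(3,5),\ (7,9),\ (11,1)&\{3,5\},\ \{7,9\},\ \{11,1\}
\end{array}
\]
In each case, any two of the routes and spokes meet only at $v$. Indeed, no point of $T$ is used twice, and no two of the pairs in the last column alternate. The only chord that is ever used joins $6$ and $9$; when it is used, no radius goes to any of $6,7,8,9$.

Now consider the sets of sides crossed by initial subarcs of the routes. A very short initial subarc gives the empty set. In case \ref{it:dH}, the other sets are
\[
\begin{array}{rl}
(3,6,9):&\{xy\},\ \{xy,yz\},\ \{xy,yz,zx\};\\
(11,1):&\{zx\},\ \{zx,xy\};\\
(5):&\{yz\};\\
(10,7):&\{zx\},\ \{zx,yz\}.
\end{array}
\]
Thus, all eight sets occur. In case \ref{it:dcross}, only $\{yz,zx\}$ is lost. In case \ref{it:dplane}, we obtain every set of at most two sides.

For each $i$, therefore, some route has an initial subarc that crosses exactly the sides in $S_i$. Replace each route by $N$ parallel copies that start at $v$, are otherwise disjoint, and run very close to the route. Draw $vw_i$ as the appropriate initial subarc of the $i$th copy of the appropriate route, and erase the unused parts of the copies. No two edges incident with $v$ cross, and each of them crosses each side at most once. This is the required good drawing.
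\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem \ref{th:main}]
By \ref{it:class}, a weak isomorphism class is specified by its set of crossed spokes and its sequence of $N$ types. By Lemma \ref{lm:obstruction}\ref{it:one}, there is at most one crossed spoke.

Fix a spoke of either graph, and consider the classes in which it is crossed. Lemma \ref{lm:obstruction}\ref{it:pair} excludes one of the eight types. Every sequence of the other seven occurs: use Lemma \ref{lm:drawings}\ref{it:dcross}, permute $x,y,z$, and, for $H_N$, delete $vz$. Therefore, each spoke accounts for exactly $7^N$ classes. There are three spokes in $G_N$ and two in $H_N$.

Now consider the classes with no crossed spoke. In $G_N$, no spoke is absent, so Lemma \ref{lm:obstruction}\ref{it:full} excludes the full type. By Lemma \ref{lm:drawings}\ref{it:dplane}, there are exactly $7^N$ such classes. In $H_N$, Lemma \ref{lm:drawings}\ref{it:dH} shows that there are exactly $8^N$.

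Adding gives the two formulas. Finally, $8^N>2\cdot7^N$ if and only if $N\ge6$.
\end{proof}

Monotonicity also fails if we identify classes that differ by an automorphism of the graph. For $N\ge1$, every automorphism of $H_N$ permutes the pendant edges and either fixes or interchanges $x$ and $y$. Counting multisets of types, we find at least $\frac12\binom{N+7}{7}$ unlabelled classes for $H_N$ and at most $4\binom{N+6}{6}$ for $G_N$. The ratio is at least $(N+7)/56$.

\section{Proof of the bound for two common points}\label{sec:two}

We turn to Theorem \ref{th:two}. The vertices will lie on the lines $x=0$ and $x=1$ in the plane. Each edge between these lines will be the graph of a function, either a linear function or, approximately, a linear function plus one fixed concave function $\varphi$. Our first lemma provides $\varphi$; it is a dual form of the construction in \cite{jarnik}.

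We write $[k]$ for $\{1,\dots,k\}$. For $P=(a,b)\in\mathbb Z^2$, let $\ell_P(x)=(1-x)a+xb$. Note that $\ell_{P+Q}=\ell_P+\ell_Q$.

\begin{lemma}\label{lm:concave}
Let $s$ be a positive integer and let $q=s^3$. There are an integer $r\ge s^2/3$, numbers $0=x_0<x_1<\dots<x_r<x_{r+1}=1$, points $Q_1,\dots,Q_r\in\{q+1,\dots,2q+1\}^2$, and a function $\varphi$ on $[0,1]$, linear on each $[x_i,x_{i+1}]$, such that $\varphi(0)=\varphi(1)=0$ and, for each $j\in[r]$,
\begin{equation}\label{eq:support}
\ell_{Q_j}(x_j)=\varphi(x_j)\qquad\text{and}\qquad
\ell_{Q_j}(x_i)>\varphi(x_i)\quad\text{for all } i\in\{0,\dots,r+1\}\setminus\{j\}.
\end{equation}
The slope of $\varphi$ strictly decreases at each of $x_1,\dots,x_r$.
\end{lemma}

\begin{proof}
Let $(a_1,b_1),\dots,(a_r,b_r)$ be the coprime pairs in $[s]^2$. At most $s^2/k^2$ pairs have the common divisor $k$, so
\[
r\ge s^2\Bigl(1-\sum_{k\ge2}k^{-2}\Bigr)>s^2/3 .
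\]
The numbers $t_j=a_j/(a_j+b_j)$ are distinct. Choose the labelling so that $t_1<\dots<t_r$, set $t_{r+1}=1$, and, for $j\in[r]$, choose $x_j$ with $t_j<x_j<t_{j+1}$.

Let $Q_0=(q+1,2q+1)$ and, for $j\in[r]$, let $Q_j=Q_{j-1}+(a_j,-b_j)$. Each of $\sum a_j$ and $\sum b_j$ is at most $q$, so the coordinates of every $Q_j$ are in the stated range. The difference
\[
\ell_{Q_j}(x)-\ell_{Q_{j-1}}(x)=(1-x)a_j-xb_j
\]
is positive for $x<t_j$ and negative for $x>t_j$. Consequently, for $i\in[r]$, the sequence $\ell_{Q_0}(x_i),\dots,\ell_{Q_r}(x_i)$ has its unique minimum at $\ell_{Q_i}(x_i)$. Set $\varphi(x_i)=\ell_{Q_i}(x_i)$ and $\varphi(0)=\varphi(1)=0$, and interpolate linearly. Since every $\ell_{Q_j}$ is positive at $0$ and at $1$, we have (\ref{eq:support}).

Finally, (\ref{eq:support}) shows that the slope of $\varphi$ is larger than that of $\ell_{Q_j}$ on $[x_{j-1},x_j]$ and is smaller on $[x_j,x_{j+1}]$.
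\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $s=\lfloor(\mu/64)^{1/3}\rfloor$, $q=s^3$, and $M=4q$. Since $\mu\ge64$, we have $s\ge1$, $s\ge\mu^{1/3}/8$, and $M\le\mu/16$. Let $r$, the $x_j$, the $Q_j$, and $\varphi$ be as in Lemma \ref{lm:concave}.

The \emph{sites} are the $2M$ points $(0,a)$ and $(1,a)$, for $a\in[M]$. We shall assign each vertex of $G$ to a site; several vertices may have the same site. A pair $(a,b)\in[M]^2$ is \emph{occupied} if some edge has one end assigned to $(0,a)$ and the other to $(1,b)$; such an edge \emph{occupies} $(a,b)$.

If $P\in[q]^2$ and $j\in[r]$, then both coordinates of $P+Q_j$ are larger than $q$ and at most $M$. We call $(P,j)$ a \emph{contact} if both $P$ and $P+Q_j$ are occupied.

\begin{claim}\label{cl:contacts}
Some assignment has at least $q^2r/2$ contacts.
\end{claim}

\begin{proof}
Assign the vertices independently and uniformly at random, so that each site has probability $p=1/(2M)$. Fix $(a,b)\in[M]^2$, and let $Y$ be the number of edges that occupy it. Then $Y$ is a sum of $2m$ indicators, one for each ordered pair $(u,u')$ of adjacent vertices, recording that $u$ is assigned to $(0,a)$ and $u'$ to $(1,b)$. Thus, $\mathbb E Y=2mp^2$.

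Two of the indicators are independent if their pairs have no common vertex. If two different pairs have a common vertex, then the product of their indicators is zero, unless the pairs have the same first entry or the same second entry. In that case, the product has expectation $p^3$. Hence $\operatorname{Var}Y\le 2mp^2+4mdp^3$, and Chebyshev's inequality gives
\[
\Pr(Y=0)\le\frac{1}{2mp^2}+\frac{d}{mp}=\frac{2M^2}{m}+\frac{2Md}{m}\le\frac{2}{256}+\frac{2}{16}<\frac14 .
\]
Each of the $q^2r$ pairs $(P,j)$ is therefore a contact with probability at least $1/2$, and the claim follows.
\end{proof}

Fix such an assignment. For each occupied $P\in[q]^2$, fix one edge $e_P$ that occupies it; these are the \emph{bent} edges. Let $g$ be the least of the differences $x_{i+1}-x_i$. Choose $\eps>0$ so small that:
\begin{enumerate}[label=(E\arabic*)]
\item\label{it:value} $2\eps$ is less than $1$ and less than every positive difference $\ell_{Q_j}(x_i)-\varphi(x_i)$ in (\ref{eq:support}); and
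\item\label{it:slope} $4\eps/g$ is less than $1$ and less than the decrease in the slope of $\varphi$ at each of $x_1,\dots,x_r$.
\end{enumerate}
Place the vertices at distinct points, each on the vertical line through its site and within $\eps/4$ of that site. Draw each edge having both ends on the same vertical line as a semicircle outside the strip $0<x<1$. Draw each remaining edge that is not bent as a straight segment.

Now choose an arbitrary sign for each bent edge $e_P$ and each $j\in[r]$, and let $\eta_{P,j}$ be a number of this sign with $\eps/2<|\eta_{P,j}|<\eps$. Draw $e_P$ as the polygonal arc that joins its ends and has its bends at the points
\[
\bigl(x_j,\ \ell_P(x_j)+\varphi(x_j)+\eta_{P,j}\bigr),\qquad j=1,\dots,r .
\]
Choosing the $\eta_{P,j}$ one at a time, and avoiding finitely many values each time, we ensure that no bend of one edge lies on another edge.

\begin{claim}\label{cl:twice}
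Any two edges have at most two points in common, and each such point is a common end or a crossing.
\end{claim}

\begin{proof}
A semicircle meets an edge in the strip only at a common end. Two of the semicircles, or two of the straight segments, have at most one common point, and this is a common end or a crossing. Thus, we may assume that both edges are in the strip and that one of them is a bent edge $e_P$.

The edge $e_P$ is the graph of $f_P=\ell_P+\varphi+h_P$. Here $h_P$ is linear on each $[x_i,x_{i+1}]$ and $|h_P|<\eps$, so the slopes of $h_P$ have absolute value less than $2\eps/g$. By \ref{it:slope}, $f_P$ is concave.

Suppose the other edge is straight, and so is the graph of a linear function $\lambda$. Then $f_P-\lambda$ is concave. It is non-zero at each of $x_1,\dots,x_r$, so it vanishes on no interval. Therefore, it has at most two zeros, and it changes sign at each zero in $(0,1)$.

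Suppose instead that the other edge is the bent edge $e_{P'}$. Then
\[
f_P-f_{P'}=\ell_{P-P'}+(h_P-h_{P'}).
\]
The slope of $\ell_{P-P'}$ is an integer. If this slope is not zero, then \ref{it:slope} shows that $f_P-f_{P'}$ is strictly monotone, so the edges have at most one common point, which is a common end or a crossing. If the slope is zero, then $\ell_{P-P'}$ is a non-zero integer constant, and \ref{it:value} shows that the edges are disjoint.
\end{proof}

If three or more edges cross at one point, we perturb them in a small disc around that point so that each two of them still cross exactly once in the disc and all these crossings are distinct. Thus, every choice of signs gives a drawing of the kind counted by $\Ttwo(G)$.

We show that the signs at the contacts can be recovered from the crossing pairs. Let $(P,j)$ be a contact and let $e$ occupy $P+Q_j$. As $P+Q_j\notin[q]^2$, the edge $e$ is straight. It is the graph of a linear function $\lambda$ that differs from $\ell_P+\ell_{Q_j}$ by at most $\eps/4$ on $[0,1]$. For $i\ne j$, (\ref{eq:support}) and \ref{it:value} give
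\[
\lambda(x_i)-f_P(x_i)\ge \ell_{Q_j}(x_i)-\varphi(x_i)-\tfrac54\eps>0 .
\]
On the other hand, $\lambda(x_j)-f_P(x_j)$ is within $\eps/4$ of $-\eta_{P,j}$, and so has the same sign as $-\eta_{P,j}$. Since $\lambda-f_P$ is linear on each $[x_i,x_{i+1}]$, the edges $e$ and $e_P$ cross if $\eta_{P,j}>0$ and are disjoint if $\eta_{P,j}<0$.

It follows that two choices of signs that differ at a contact give drawings that are not weakly isomorphic. By Claim \ref{cl:contacts},
\[
\log_2\Ttwo(G)\ \ge\ \frac{q^2r}{2}\ \ge\ \frac{s^8}{6}\ \ge\ \frac{\mu^{8/3}}{6\cdot 8^8},
\]
as required.

If $G$ is regular with $n$ vertices, then $m/d=n/2\ge\sqrt{m/2}$, so $\mu\ge\sqrt{m/2}$. For $K_n$, we have $\mu=n/2$. These give the two special cases.
\end{proof}

\end{document}
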